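\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Le}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fb}{\mathfrak{b}}

\title[Spontaneous Stochasticity from Thermal Noise]{Spontaneous Stochasticity of Three-Dimensional Fluctuating Hydrodynamics at Infinite Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that thermal noise can make the infinite Reynolds number limit of a three-dimensional incompressible flow random. We construct a deterministic force, H\"older continuous in space with every exponent below one, that stirs a fluid initially at rest. Along a sequence of Reynolds numbers, the solutions of the Landau-Lifshitz-Navier-Stokes equations converge in law, up to a positive random time, to an atomless measure on energy-conserving Euler solutions. No regularity hypothesis is made on the solutions. For noise of amplitude $Re^{-\kappa}$ cut off at wavenumber $Re^{\alpha}$, the result holds when $\kappa>7\alpha/2$. This includes the physical amplitude $\kappa=15/8$ with a cutoff beyond the viscous wavenumber of the flow. If the nonlinearity is truncated as well, it holds when $\kappa>5\alpha$. Different sequences of Reynolds numbers give a continuum of different limits.
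\end{abstract}

\maketitle

\section{Introduction}

Lorenz argued in 1969 that a flow with a wide range of scales cannot be predicted beyond a finite time, however small the error in its data, because errors climb from scale to scale in times that form a convergent series \cite{Lo}. The modern form of this idea is {\it spontaneous stochasticity}. It was identified for particle trajectories by Bernard, Gaw\c{e}dzki and Kupiainen \cite{BGK}, and for the velocity itself by Mailybaev \cite{Ma}. In the latter, Eulerian, form, the velocity stays random when viscosity and noise are removed together, although the limiting equations and their data are deterministic. There is numerical evidence for this in shear layers \cite{TBM}. Ruelle pointed to thermal fluctuations as a source of error that cannot be removed \cite{Ru}, and shell-model simulations indicate that they suffice \cite{BMEG}.

Eyink and Peng \cite{EP} gave this picture a mathematical setting in Landau-Lifshitz fluctuating hydrodynamics. Assuming a Besov bound uniform in the Reynolds number, they proved that the laws of the solutions have limit points supported on weak Euler solutions. Their theorem leaves open whether such a limit is ever anything but a point mass, and whether it depends on the subsequence. Eulerian spontaneous stochasticity has been proved for multiscale lattice models \cite{MR} and for three point vortices \cite{GV}. We know of no proof for the three-dimensional Navier-Stokes equations; see the reviews \cite{EG,MM}. The purpose of this paper is to give one, for a specially constructed continuous force.

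A random limit requires non-uniqueness for the Euler equations, about which much is now known. Vishik obtained it from an unstable vortex and a singular force \cite{Vi}, and Albritton, Bru\'e and Colombo extended his mechanism to Leray solutions \cite{ABC}. The work closest to ours is that of Albritton, Colombo and Mescolini \cite{ACM}. They showed that planar perturbations of Vishik's vortex, of a size matched to the viscosity, produce distinct inviscid limits, and we use a similar matching. The transfer of a signal from high to low wavenumbers by a Reynolds stress is central to the work of Coiculescu and Palasek \cite{CP}. Relays of instabilities through infinitely many scales have recently given non-uniqueness without a force, for planar Euler flows \cite{Ch,Co,HQSZ1} and for Leray solutions \cite{HQSZ2}. Our force also sets up such a relay.

In those works the perturbation is chosen by hand. Thermal noise cannot be chosen. It acts at all times, on every wavenumber below the cutoff, and it breaks every symmetry. We must amplify a few of its modes to a visible size while proving that all the others neither become turbulent nor disturb the amplified ones.

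\medskip
{\it Theorem Statement}. Let $\TT=[0,2\pi)^3$, let $\Le$ be the Leray projection with symbol $P_k$, and put $B(v,w)=\Le\dv(v\otimes w)$. Let $\pi_\Lambda$ project onto the wavevectors with $|k|_\infty<\Lambda$. With $\nu=1/Re$, the Landau-Lifshitz-Navier-Stokes equations for a fluid started from rest are
\begin{equation}\label{llns}
\mathrm{d}u^\nu=\big[-\Pi B(u^\nu,u^\nu)+\nu\Delta u^\nu+\pi_\Lambda f\big]\dd t+\mathrm{d}\eta,\qquad u^\nu(0)=0,\qquad \eta=\nu^\kappa\Le\dv\pi_\Lambda\xi .
\end{equation}
Here $\xi$ is the cylindrical Brownian motion of symmetric traceless stresses used in \cite{EP}. Equivalently, the Fourier coefficients of $\eta$ with $|k|_\infty<\Lambda$ are complex Brownian motions, independent apart from the reality condition, with covariance $\nu^{2\kappa}|k|^2P_k\,t$. We assume $\Lambda=\nu^{-\alpha+o(1)}$ with $\alpha>0$.

We treat two versions of \eqref{llns}. The {\it truncated model}, $\Pi=\pi_\Lambda$, is the equation of \cite{EP}. The {\it full model}, $\Pi=I$, keeps the exact Navier-Stokes nonlinearity, as in \cite{GHW}. In both, $u^\nu$ denotes the maximal solution that is smooth in space.

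\begin{theorem}\label{main}
Let $7/2<\varrho\le5$ and $\epsilon_0>0$. There exist $T>0$, a deterministic force $f$, a sequence $\varepsilon_j\to0$ and, for each $\vartheta\in[0,1]$, a random field $u$ with a random time $\tau\in(0,T]$, $\PP(\tau=T)\ge1-\epsilon_0$, such that the following statements hold.

\noindent (i) The force is divergence free, has zero mean, is smooth for $t>0$, and belongs to $C^0([0,T],C^\beta(\TT))$ for every $\beta<1$.

\noindent (ii) Suppose that $\kappa>\varrho\alpha$ in the full model, or that $\kappa>5\alpha$ in the truncated model. Define $\nu_j$ by $\nu_j^\kappa=\vartheta\varepsilon_j$ if $\vartheta>0$, and by $\nu_j^\kappa=\varepsilon_j/j$ if $\vartheta=0$. Then the solutions $u^{\nu_j}$ and the pair $(u,\tau)$ can be realized on one probability space so that $u^{\nu_j}$ exists on $[0,\tau]$ with probability tending to one, and
\[
\sup_{0\le t\le\tau}\|u^{\nu_j}(t)-u(t)\|_{C^\beta}\to0\quad\text{in probability, for every }\beta<1 .
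\]

\noindent (iii) Almost surely $u\in C^0([0,\tau],C^\beta)$ for every $\beta<1$, $u(0)=0$, and $u$ is a $C^1$ solution of the Euler equations
\[
\partial_tu+B(u,u)=f,\qquad \dv u=0,
\]
on $(0,\tau]\times\TT$. In particular it satisfies the local energy equality.

\noindent (iv) If $\vartheta>0$, then for every $t>0$ the law of the restriction of $u$ to $[0,t\wedge\tau]$ has no atoms. If $\vartheta=0$, then $u$ is deterministic. For every $t>0$, different values of $\vartheta$ give different laws of this restriction.
\end{theorem}

Several remarks explain the scope of this result.

\begin{rem}
The physical noise amplitude in three dimensions is $\kappa=15/8$. Taking $\varrho$ close to $7/2$, the theorem covers it in the full model for any $\alpha<15/28$. Our flow has its viscous wavenumber at $\nu^{-1/2+o(1)}$, and $15/28>1/2$, so the cutoff may be placed in the dissipation range. In the truncated model the theorem covers all the cutoffs $3/4\le\alpha\le1$ of \cite{EP} when $\kappa>5$, and it covers $\kappa=15/8$ when $\alpha<3/8$. The force and the datum are admissible in \cite{EP}. For $\vartheta>0$, no limit measure in the sense of that paper along $\nu_j$ can be a point mass.
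\end{rem}

\begin{rem}
The limit law depends neither on $\kappa$ and $\alpha$ nor on the truncation of the nonlinearity. It does depend on the sequence of Reynolds numbers. The independence of the subsequence that is expected in \cite[Remark 2]{EP} is therefore false for general continuous forces, and a proof of it must use more about the flow.
\end{rem}

\begin{rem}
The regularity in (i) is close to optimal. If $f\in L^1([0,T],C^{1,\beta})$ with $\beta>0$, the Euler equations have a Lipschitz solution from rest for a short time, and every energy-conserving solution agrees with it. Then (iii) and (iv) cannot both hold.
\end{rem}

\begin{rem}
The theorem falls short of the physical conjecture in three ways. The force acts, weakly, at arbitrarily small scales, and we do not treat smooth or vanishing forces. We do not reach $\kappa=15/8$ together with $\alpha\ge3/4$. Finally, we control the flow only along the stated sequences and up to the time $\tau$, so we do not verify the Besov hypothesis of \cite{EP} on all of $[0,T]$.
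\end{rem}

\section{Theoretical Background}

This section explains the exponents and the mechanism. The proofs in Section \ref{sec:proof} do not depend on it.

The value $\kappa=15/8$ comes from the fluctuation-dissipation relation when the fluid and the energy input are fixed and the size of the flow grows \cite{BMEG,EP}. The noise injected in unit time has velocity of order $\nu^\kappa\Lambda^{5/2}$ and velocity gradient of order $\nu^\kappa\Lambda^{7/2}$. The condition $\kappa>7\alpha/2$ says that this gradient is small. For the truncated model we have only $L^2$ estimates, and Sobolev embedding costs a further factor $\Lambda^{3/2}$. At $\kappa=15/8$ and $\alpha=3/4$, thermal eddies at the cutoff turn over as fast as viscosity damps them. That case lies outside any expansion of the kind used here.

The force drives an infinite sequence of {\it levels}, at wavenumbers $\lambda_n\to\infty$ and in time intervals that accumulate at $t=0$. Each level has two parts. The first is an {\it amplifier}, a Kolmogorov flow of wavenumber $\lambda_n$ which is switched on, amplifies its unstable modes by a factor $G_n$, and is switched off. The second is a {\it converter}, a weak plane wave which beats against the amplified modes. Its Reynolds stress seeds the next amplifier, at the much lower wavenumber $\lambda_{n-1}$. For $\nu=\nu_j$ the cutoff removes all levels above some level $J$, and level $J$ is seeded by the thermal noise.

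Consider the passage from wavenumber $N=\lambda_{n+1}$ to $\lambda_n$, and let $\delta>0$ be small. About $N^3$ modes have been amplified, each to the size $a=N^{-5/2-2\delta}$. They form a random field of pointwise size $A=N^{3/2}a$, whose gradient $NA$ is just small enough to keep the flow smooth. A converter of amplitude $N^{-1-\delta}$ turns them into seeds of size $\sigma=N^{-7/2-3\delta}$. The random field also exerts its own Reynolds stress, of size $A^2\gg\sigma$, so deterministic estimates cannot show that the seeds survive. However, this stress has mean zero at the unstable wavevectors, and its Fourier coefficients fluctuate only by $Aa\ll\sigma$. We prove this to all orders by combining the Gaussian Poincar\'e inequality with high-order approximate solutions of the kind introduced by Grenier \cite{Gr}.

\section{Proof of the Main Theorem}\label{sec:proof}

We prove parts (i)--(iv) in successive subsections. Constants $C$, and those implicit in $\lesssim$, may depend on $\varrho$ and on fixed orders of derivatives and expansions. In statements about \eqref{llns} they may also depend on $\kappa$, $\alpha$ and $\vartheta$. We write $k_h=(k_1,k_2)$ for the horizontal part of a wavevector.

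\subsection{Proof of (i)}

The third component of an infinitesimal perturbation of the Euler flow $\sin(x_3)\ve_1$ obeys the closed equation
\[
\partial_\theta\phi=\cA\phi:=-\sin x_3\,\partial_1\phi+2\partial_1\partial_3\Delta^{-1}(\cos x_3\,\phi).
\]
For $q\in\mathbb{R}^3$ let $\cA_q$ be the restriction of $\cA$ to functions $\phi=\sum_{j\in\mathbb{Z}}\phi_je^{i(q+j\ve_3)\cdot x}$. Let $\ell^2_l$ be the space of these with $\sum_j\langle q+j\ve_3\rangle^{2l}|\phi_j|^2<\infty$. We use the classical fact that $\cA_{(k,0,0)}$ has an eigenvalue with positive real part when $0<k<1$ \cite{MS,BFY,Li}.

\begin{lemma}\label{spec}
There are $\gamma,c_0,C>0$ such that, for all $q$ and all $\theta\ge0$,
\[
\|e^{\theta\cA_q}\|_{\ell^2_2\to\ell^2_2}\le C(1+\theta)^Ce^{\gamma\theta},
\]
and $\gamma$ may be replaced by $\gamma/2$ when $|q_1|\le c_0$. For some $q^*=(q_1^*,0,q_3^*)$ with $q_1^*>0$, the operator $\cA_{q^*}$ has an eigenvalue of real part $\gamma$, with an eigenvector $\phi^*\in\ell^2_2$ such that $\phi^*_0\ne0$.
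\end{lemma}

\begin{proof}
We may assume $|q_3|\le1/2$. Let $\gamma_0>0$ be the real part of an unstable eigenvalue of $\cA_{(1/2,0,0)}$. The equation can be written
\[
\partial_\theta\Delta\phi=-iq_1\sin x_3\,(1+\Delta^{-1})\Delta\phi ,
\]
so it conserves $\langle(1+\Delta^{-1})\Delta\phi,\Delta\phi\rangle$. For $|q_h|\ge2$ this form is equivalent to the squared $\ell^2_2$ norm, and the group is bounded.

Let $|q_h|\le2$. The symbol of $\partial_1\partial_3\Delta^{-1}$ is at most $2|q_1|$ in modulus for $j\neq0$, and at most $1/2$ for $j=0$. Thus $\cA_q$ is the sum of an operator of norm $O(|q_1|)$ and a bounded operator that sends the modes $j=\pm1$ to $j=0$ and annihilates the others. If the mode $j=0$ is given a small weight $\epsilon$ in the norm, then $\|\cA_q\|\lesssim\epsilon+|q_1|/\epsilon$. For suitable $\epsilon$ and $c_0<1/2$, this is at most $\gamma_0/2$ whenever $|q_1|\le c_0$.

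The remaining $q$ lie in a compact set. There $\cA_q$ is bounded, norm continuous in $q$, and a compact perturbation of a skew-adjoint operator. Its spectrum in the open right half-plane consists of isolated eigenvalues of finite multiplicity. By upper semicontinuity of the spectrum, their real parts attain a maximum $\gamma\ge\gamma_0$ over the compact set.

Near any given $q$, split the spectrum along a vertical line in $\gamma/2<\operatorname{Re}z<\gamma$ that avoids it. The part on the left contributes $O(e^{\gamma\theta})$, by a contour integral. The part on the right is the spectrum of a matrix of fixed size and bounded norm. In triangular form, its exponential is seen to be $O((1+\theta)^Ce^{\gamma\theta})$. Compactness gives the stated bound.

Finally, $\cA_q=(q_1/|q_h|)\cA_{(|q_h|,0,q_3)}$, and the shift $x_3\mapsto x_3+\pi$ changes the sign of $\cA_q$. So the maximum is attained with $q_2=0$ and $q_1>0$. Adding an integer to $q_3^*$ makes $\phi^*_0\neq0$.
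\end{proof}

Put $\delta=(\varrho-7/2)/3\in(0,1/2]$. The first level $n_0$ will be chosen large, depending only on $\varrho$ and $\epsilon_0$. For $n\ge n_0$ set
\begin{gather*}
\lambda_n=2^{2^{2^n}},\qquad s_n=2^{-n},\qquad \bar s_n=\tfrac32s_n,\qquad T=\bar s_{n_0},\\
b_n=\lambda_n^{-1-\delta},\qquad A_n=\lambda_n^{-1-2\delta},\qquad a_n=\lambda_n^{-5/2-2\delta},\\
\sigma_n=\lambda_{n+1}^{-\varrho}=b_{n+1}a_{n+1},\qquad G_n=a_n/\sigma_n .
\end{gather*}
Note that $\log_2\lambda_{n+1}=(\log_2\lambda_n)^2$. Hence every fixed power of $\lambda_n$ is $\lambda_{n+1}^{o(1)}$, while $\log G_n\asymp(\log\lambda_n)^2$.

We describe level $n$ for even $n$. For odd $n$ the coordinates $x_1$ and $x_2$ are interchanged throughout. Let $\chi_n$ and $\tilde\chi_n$ be rescaled copies of a fixed smooth nonnegative bump, of integral one, supported in $(s_n,\bar s_n)$ and $(\bar s_n,s_{n-1})$ respectively. The amplifier is
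\[
U_n=\lambda_n^{-1}\Gamma_n(t)\sin(\lambda_nx_3)\ve_1,\qquad\Gamma_n=\gamma^{-1}(\log G_n)\chi_n .
\]
For $n>n_0$ let $k^0$ be a point of $\lambda_{n-1}^2\mathbb{Z}^3$ nearest to $\lambda_n^{1/2}q^*$. Put $k^1=\lambda_n^{1/2}k^0$ and $k^2=k^1+k^0$. Both are within $\lambda_n^{2/3}$ of $\lambda_nq^*$. With $E_1,E_2$ an orthonormal basis of the plane perpendicular to $k^0$, the converter is
\[
V_n=b_n\tilde\chi_n(t)\big[E_1\cos(k^1\cdot x)+E_2\cos(k^2\cdot x)\big].
\]
Define
\[
\bar u=\sum_{n\ge n_0}U_n+\sum_{n>n_0}V_n,\qquad f=\partial_t\bar u .
\]
The summands have disjoint supports in time. Each is constant along the directions of its own velocity, so $\bar u\cdot\nabla\bar u=0$ and $\bar u$ solves the Euler equations with force $f$. On $[s_n,s_{n-1}]$ the $C^\beta$ norms of $\bar u$ and $f$ are $O(4^n(\log\lambda_n)^2\lambda_n^{\beta-1})$, which tends to zero for $\beta<1$. This proves (i).

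\subsection{Proof of (ii)}

We first study the linearized flow (Lemmas \ref{split} and \ref{gauss}). To each level we then attach an exact Euler solution with Gaussian data (Lemma \ref{own}). The main step is to show that the solutions attached to consecutive levels are close, and that the highest one is close to $u^\nu$ (Lemmas \ref{stab} and \ref{step}).

When a level $n$ is fixed we take it even, drop the index, and write
\[
\lambda=\lambda_n,\quad N=\lambda_{n+1},\quad\Theta=\log N,\quad g(t)=\exp\Big(\gamma\int_0^t\Gamma\Big),\quad g(t,s)=g(t)/g(s).
\]
Thus $g=1$ before $s_n$ and $g=G$ after $\bar s_n$. The lemmas hold for all sufficiently large $n$.

\medskip\noindent{\it Linear estimates.}
For a divergence-free field $v$, let $S(t,s)$ be the propagator of
\begin{equation}\label{lin}
\partial_tw=\nu\Delta w-\Pi\big[v\cdot\nabla w+w\cdot\nabla v-2\nabla\Delta^{-1}\dv(w\cdot\nabla v)\big].
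\end{equation}
On divergence-free $w$ this is the linearization about $v$, but we let it act on all vector fields. In the truncated model these are taken in the range of $\pi_\Lambda$. The Euler case $\nu=0$, $\Pi=I$ is allowed, and $S^0$ denotes the Euler propagator for $v=U$. Put $H=1-\lambda^{-2}\Delta$ and $\|w\|_{l,r}=\|H^{l/2}w\|_{L^r}$.

\begin{lemma}\label{split}
Fix an integer $m\ge5$, $c>0$ and $2\le p<\infty$. Let $v=U+y$ with $\|y\|_{C^{m+5}}\le N^{-c}$, and let $\nu\le N^{-c}$. In the truncated model assume $p=2$ and $\Lambda\ge N^c$. Then $S=S^\sharp+S^\flat$, where for integers $|l|\le m$ and $r\in\{2,p\}$
\[
\|S^\sharp(t,s)w\|_{l,r}\le\Theta^C\|w\|_{l,r},\qquad\|S^\flat(t,s)w\|_{m,2}\le\Theta^Cg(t,s)\|w\|_{-m,2}.
\]
If $y$ is a time-dependent multiple of $\sin(\lambda x_3)\ve_1$, then in addition:

\noindent(a) $S^\flat$ annihilates the modes with $k_h=0$ or $|k_h|\ge\lambda^2$. On the modes with $|k|>\lambda^2$, its norm from $H^{-m}$ to $H^m$ is at most $N^{-100}$.

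\noindent(b) $\|(S-S^0)(t,s)w\|_{H^{m-2}}\le N^{-c/2}g(t,s)\|w\|_{H^m}$.

\noindent(c) For $S^0$, on the modes with $|k_1|\le c_0\lambda$, the factor $g(t,s)$ may be replaced by $g(t,s)^{1/2}$.
\end{lemma}

\begin{proof}
Let $D_t=\partial_t+\Pi v\cdot\nabla-\nu\Delta$. The propagator of $D_t\phi=0$ has norm at most $\Theta^C$ in $\|\cdot\|_{l,r}$ for $|l|\le m+2$. To see this for $l\ge0$, apply the $L^r$ energy estimate to
\[
\sum_{|\beta|\le l}\lambda^{-|\beta|}\Theta^{-\beta_3}\|\partial^\beta\phi\|_{L^r}.
\]
Horizontal derivatives commute with $U\cdot\nabla$, and each commutator with $\partial_3$ trades vertical derivatives for a horizontal one. So this norm grows at a rate $O(\Gamma/\Theta+\Theta^CN^{-c})$, whose time integral is bounded. Negative $l$ follow by duality.

Let $U'$ and $U''$ denote $x_3$-derivatives of the first component of $U$. A direct computation from \eqref{lin} gives
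\begin{gather}
D_tw=\Pi\big[-U'w_3\ve_1+2\nabla\Delta^{-1}(U'\partial_1w_3)\big]+\cdots,\label{eqw}\\
D_tHw_3=\Pi\cK w_3+\cdots,\qquad\cK\phi=2\partial_1\partial_3\Delta^{-1}(U'\phi)-\lambda^{-2}U''\partial_1\phi.\label{eqw3}
\end{gather}
The omitted terms contain $y$. They are $O(N^{-c}\|w\|_{l,r})$ in the norms $\|\cdot\|_{l,r}$ and $\|\cdot\|_{l-2,r}$ respectively. The second-order terms in $U$ have cancelled in \eqref{eqw3}, so that $\|\cK\phi\|_{l-2,r}\lesssim\Gamma\|\phi\|_{l-1,r}$.

Let $\Phi$ be a smooth Fourier cutoff, equal to one for $|k|\le L\lambda$ and zero for $|k|\ge2L\lambda$. Put $Rw=\ve_3H^{-1}\cK\Phi w_3$, and let $S^\sharp$ be the propagator of \eqref{lin} with $-Rw$ added on the right. For this modified equation, $\cK$ is replaced by $\cK(1-\Phi)$ in \eqref{eqw3}. Writing $X=\sup_t\|w\|_{l,r}$ and $X_3=\sup_t\|w_3\|_{l,r}$, Duhamel's formula gives
\[
X_3\le\Theta^C\big(\|w(s)\|_{l,r}+L^{-1}X_3+N^{-c}X\big),\qquad X\le\Theta^C\big(\|w(s)\|_{l,r}+X_3+N^{-c}X\big).
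\]
Taking for $L$ a large power of $\Theta$ proves the bound on $S^\sharp$.

Now let $w$ solve \eqref{lin} itself. We have $\|Rw\|_{m,2}\le\Theta^C\Gamma\|w_3\|_{-m,2}$, so the identity $S=S^\sharp+\int S^\sharp RS$ gives
\[
\|w(t)\|_{m,2}\le\Theta^C\Big(\|w(s)\|_{m,2}+\sup_{s\le s'\le t}\|w_3(s')\|_{2,2}\Big).
\]
Apply Lemma \ref{spec}, rescaled, to the equation for $w_3$. Treat the terms containing $\nu$, $y$ or $1-\Pi$ as sources. This gives
\[
\|w_3(t)\|_{2,2}\le\Theta^Cg(t,s)\Big(\|w(s)\|_{2,2}+\lambda^CN^{-c}\sup_{s\le s'\le t}\frac{\|w(s')\|_{4,2}}{g(s',s)}\Big).
\]
Since $\lambda^CN^{-c}$ is small, the last two inequalities show that $S(t,s)$ has norm at most $\Theta^Cg(t,s)$ in $\|\cdot\|_{m,2}$. The bound on
\[
S^\flat(t,s)=\int_s^tS(t,s')\,R\,S^\sharp(s',s)\dd s'
\]
follows. The same argument proves (c), and Duhamel's formula proves (b).

In case (a), all the operators conserve $k_h$, and $R$ vanishes if $k_h=0$ or $|k_h|\ge2L\lambda$. For $|k_h|<2L\lambda$, the generator of $S^\sharp$ consists of the viscous term and of couplings from $k_3$ to $k_3\pm\lambda$, with coefficients of time integral at most $\Theta^C$. Hence $S^\sharp$ has norm at most $\exp(\Theta^C)$ in $L^2$ with the Fourier weight $e^{-|k_3|/\lambda}$. The part of $S^\sharp$ that leads from $|k|>\lambda^2$ to the support of $\Phi$ is therefore $O(\exp(\Theta^C-\lambda/3))$ in Sobolev norms. This is smaller than any power of $N$.
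\end{proof}

\medskip\noindent{\it The Gaussian cascade.}
Choose $t_n\in(s_n,\bar s_n)$ with $g(t_n)=N$. An {\it input of size $\mu$ at level $n$} is a centered Gaussian process $\zeta$ on $[0,t_n]$, with values in divergence-free fields, that has independent increments and a translation-invariant law, and satisfies the following conditions.

Its Fourier modes are supported in $0<|k|\le\lambda^2$. Their covariance is $Q(k)\,\omega(\mathrm{d}s)$, where $\omega$ is a probability measure with $\omega([0,s_n])\ge1/2$, and
\begin{equation}\label{input}
\Big|(\lambda/\mu)^2Q(k)-\EE\big[(P_kZk)(P_kZk)^{\mathsf T}\big]\Big|\le\lambda^{-1}|k|^2
\end{equation}
for some random real symmetric matrix $Z$ with $\EE|Z|^2\le10$. Moreover
\begin{equation}\label{nondeg}
\EE(\ve_3\cdot P_kZk)^2\ge c_1|k_h|^2
\end{equation}
whenever $k_h$ is within an angle $\pi/4$ of the axis along which $U_n$ flows. The constant $c_1\in(0,1]$ depends only on $q^*$ and is fixed in the next proof. If $\Lambda>\lambda^2$, the thermal noise $\eta$, restricted to $|k|\le\lambda^2$ and $t\le t_n$, is an input of size $\lambda\nu^\kappa t_n^{1/2}$.

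Given an input, define for $t\in[t_n,\bar s_n]$
\[
z(t)=\int S^0(t,s)\dd\zeta(s),\qquad Y=z(\bar s_n),\qquad\zeta'=-\int\big[B(V_n,Y)+B(Y,V_n)\big]\dd t .
\]
Let $\zeta_-$ be the part of $\zeta'$ with $|k|\le\lambda_{n-1}^2$, regarded as an impulse at time $s_{n-1}$.

\begin{lemma}\label{gauss}
If $\zeta$ is an input of size $\mu$ at level $n>n_0$, then $\zeta_-$ is an input at level $n-1$, of a size $\mu_-$ with
\[
\Theta^{-C}\le\frac{\mu_-}{\lambda_{n-1}b_nG_n\mu}\le\Theta^C .
\]
Moreover $\EE|\hat Y_3(k^1)|^2\gtrsim\mu^2G_n^2$.
\end{lemma}

\begin{proof}
The propagator $S^0$ couples only wavevectors that differ by multiples of $\lambda\ve_3$. Let $S_j(k,s)$ be the matrix element of $S^0(\bar s_n,s)$ from $k+j\lambda\ve_3$ to $k$. The covariance of $\hat Y(k)$ is
\[
\Sigma(k)=\int\sum_jS_j(k,s)\,Q(k+j\lambda\ve_3)\,S_j(k,s)^*\,\omega(\mathrm{d}s).
\]
Let $k$ and $k'$ be within $2\lambda^{2/3}$ of $\lambda q^*$. Lemma \ref{split}, in the norm $\|\cdot\|_{-5,2}$, gives $\sum_j\langle j\rangle^{10}|S_j|^2\le\Theta^CG^2$. On these wavevectors, the generator of $S^0$ is $\Gamma$ times a bounded operator that is Lipschitz in $k/\lambda$. By Duhamel's formula, the same sum for $S_j(k,s)-S_j(k',s)$ is at most $\Theta^C\lambda^{-2/3}G^2$. With \eqref{input} we obtain
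\[
|\Sigma(k)|\le\Theta^C\mu^2G^2,\qquad|\Sigma(k)-\Sigma(k')|\le\Theta^C\lambda^{-1/3}\mu^2G^2 .
\]

For a lower bound, keep only the times $s\le s_n$ and the third components. The relevant matrix elements form the zeroth row of $e^{\theta\cA_{k/\lambda}}$, where $e^{\gamma\theta}=G$. By Lemma \ref{spec} and Duhamel's formula, this row applied to $\phi^*$ gives a number of modulus at least $G|\phi_0^*|-\Theta^C\lambda^{-1/3}G$. The entries with $|j|>\lambda^{1/3}$ contribute at most $\Theta^C\lambda^{-2/3}G$ to that number. So the entries with $|j|\le\lambda^{1/3}$ have $\ell^2$ norm $\gtrsim G$. For those $j$, \eqref{input} and \eqref{nondeg} give $Q_{33}\gtrsim\mu^2$. Hence $\Sigma_{33}(k)\gtrsim\mu^2G^2$. In particular $\Sigma(k)$ equals $\Sigma_*:=\Sigma(k^1)$ up to a relative error $\lambda^{-1/4}$.

For $|k|\le\lambda_{n-1}^2$ we have
\[
\hat\zeta_-(k)=-\frac{ib_n}{2}\sum_{r=1,2}\sum_\pm P_k\big[(k\cdot E_r)\hat Y(k\pm k^r)+(k\cdot\hat Y(k\pm k^r))E_r\big].
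\]
The horizontal parts of the four vectors $\pm k^r$ are separated by $\gtrsim\lambda^{1/2}$. So the coefficients of $Y$ that occur are independent apart from the reality condition, and $\zeta_-$ has a translation-invariant law. It satisfies \eqref{input} at level $n-1$ with
\[
\mu_-^2=\tfrac12\lambda_{n-1}^2b_n^2\operatorname{tr}\Sigma_*,\qquad Z=\sum_{r=1,2}(E_r\otimes X_r+X_r\otimes E_r).
\]
Here $X_1,X_2$ are independent real Gaussian vectors of covariance $\operatorname{Re}\Sigma_*/\operatorname{tr}\Sigma_*$, and they are perpendicular to $k^0$.

It remains to check \eqref{nondeg}. Put $\mathsf S=k\otimes P_k\ve_3+P_k\ve_3\otimes k$. Its eigenvalues are $\pm|k_h|$ and $0$, and its kernel is spanned by the unit vector $\mathbf n$ in the direction of $\ve_3\times k$. The left side of \eqref{nondeg} is $\EE|P_{k^0}\mathsf SP_{k^0}X_1|^2$. On the plane perpendicular to $k^0$, the matrix $P_{k^0}\mathsf SP_{k^0}$ has determinant $-|k_h|^2(\mathbf n\cdot k^0)^2/|k^0|^2$. Its smallest singular value there is thus at least $|k_h|(\mathbf n\cdot k^0)^2/|k^0|^2$. The flow $U_{n-1}$ is along $\ve_2$, so for the $k$ in question $\mathbf n$ is horizontal and within $\pi/4$ of $\pm\ve_1$. Since $k^0$ is almost parallel to $q^*$, \eqref{nondeg} holds with a constant that depends only on $q^*$.
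\end{proof}

Fix a top level $J$ and take the thermal noise as its input. Lemma \ref{gauss} produces inputs $\zeta_n$ of sizes $\mu_n$ at all levels $n_0\le n\le J$, each a linear function of the one above. Define $\varepsilon_J$ as the value of $\nu^\kappa$ for which $\mu_{n_0}=\sigma_{n_0}$. It does not depend on $\kappa$, $\alpha$ or $\Pi$. Since $b_nG_n\sigma_n=\sigma_{n-1}$, the choice $\nu^\kappa=\vartheta\varepsilon_J$ with $\vartheta>0$ gives, uniformly in $J$,
\begin{equation}\label{sizes}
\big|\log(\mu_n/\vartheta\sigma_n)\big|\lesssim\log\lambda_{n-1}\lesssim(\log\lambda_n)^{1/2}.
\end{equation}
In particular $\varepsilon_J=\lambda_{J+1}^{-\varrho+o(1)}$. From now on all inputs satisfy the upper bound $\mu_n\le\sigma_n\lambda_n^{o(1)}$ given by \eqref{sizes} with $\vartheta=1$.

\medskip\noindent{\it Three tools.}
Let $\mathsf N$ be a large parameter, either $\lambda$ or $N$. We write $X\prec a$ if, for all $r<\infty$ and $\epsilon>0$, we have $\|X\|_{L^r(\PP)}\le\mathsf N^\epsilon a$ for large $n$, uniformly in time. Then $X\le\mathsf N^\epsilon a$ outside an event of probability smaller than any power of $1/\mathsf N$. We say that this holds {\it with high probability}. It holds for all times at once, by a union bound over $\mathsf N^C$ times, because the ratios $X/a$ below are H\"older continuous in time with constants $\prec\mathsf N^C$.

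For a field $F$ that is a polynomial of bounded degree in Gaussian variables, $\|DF\|$ denotes the supremum of the norms of its derivatives in unit Cameron-Martin directions. The Gaussian Poincar\'e inequality bounds the variance of each $\hat F(k)$ by $C\langle k\rangle^{-2l-4}\EE\|DF\|_{H^{l+2}}^2$. Also, all moments of a Hilbert-valued polynomial of bounded degree are comparable, by hypercontractivity. For both facts see \cite{Bo}. Summing over $k$, we get the first tool:
\begin{equation}\label{poin}
\|DF\|_{H^{l+2}}\prec a\quad\Longrightarrow\quad\|F-\EE F\|_{H^l}\prec a .
\end{equation}

For a wavenumber $K\ge1$ put $\tn{w}_{l,p}=\sum_{i\le l}K^{-i}\|\nabla^iw\|_{L^p}$. Sobolev embedding gives $\|w\|_{C^1}\lesssim K^{1+3/p}\tn{w}_{3,p}$, and it gives the second tool: for $r\in\{2,p\}$,
\begin{equation}\label{bil}
\begin{gathered}
\tn{\Pi B(v,w)}_{l,r}+\tn{\Pi B(w,v)}_{l,r}\lesssim K^{1+3/p}\tn{v}_{l+3,r}\tn{w}_{l+3,p},\\
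\|\Pi B(v,w)\|_{H^{-3}}\lesssim\|v\|_{L^2}\|w\|_{L^2}.
\end{gathered}
\end{equation}

The third tool is the usual energy estimate \cite{MB}. Suppose that $v$ solves \eqref{llns}, or the Euler equations, up to a residual $E$, and that $v+\rho$ is an exact solution with the same noise. For $l\ge3$, as long as $\|\nabla\rho\|_{L^\infty}\le1$, the solution stays smooth and
\begin{equation}\label{energy}
\|\rho(t)\|_{H^l}\lesssim\big(1+\sup\|v\|_{C^{l+1}}\big)^l\Big(\mathcal E(t,t_0)\|\rho(t_0)\|_{H^l}+\int_{t_0}^t\mathcal E(t,s)\|E(s)\|_{H^l}\dd s\Big),
\end{equation}
where $\mathcal E(t,s)=\exp(C_l\int_s^t\|\nabla v\|_{L^\infty})$. This follows by induction on $l$, since higher derivatives of $v$ multiply only lower derivatives of $\rho$. It is uniform in $\nu$ and $\Lambda$.

\medskip\noindent{\it The Euler solution attached to a level.}
Let $u_n$ be the Euler solution with force $f$ for $t\ge t_n$ and with $u_n(t_n)=\bar u(t_n)+z(t_n)$. Put $u_n=\bar u$ for $t<t_n$, and $w_n=u_n-\bar u$. Let $W_1$ solve the Euler equations linearized about $\bar u$, with $W_1(t_n)=z(t_n)$. For $j\ge2$ let $W_j$ solve them with zero data and source $-\sum_{0<i<j}B(W_i,W_{j-i})$. Put $h=(g/G)^{3/4}$.

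\begin{lemma}\label{own}
Take $\mathsf N=K=\lambda$. For $t_n\le t\le s_{n-1}\wedge T$ and all fixed $j,l,p$,
\begin{equation}\label{Wj}
\tn{W_j}_{l,p}\prec\lambda^{-2\delta(j-1)}A_nh^j,\qquad\tn{DW_j}_{l,2}\prec\lambda^{-2\delta(j-1)}a_nh^j .
\end{equation}
Given $l$ and $M_0$, for large $M$ the sum $W=\sum_{j\le M}W_j$ satisfies $\|w_n-W\|_{H^l}\le\lambda^{-M_0}h^2$ with high probability. If $n>n_0$, then at time $s_{n-1}$
\begin{equation}\label{low}
\|W\|_{H^{-5}}\prec A_n^2,\qquad\|D\zeta'\|_{H^{-3}}\prec\sigma_{n-1},\qquad\|D(W-\zeta')\|_{H^{-3}}\prec\lambda^{-\delta}\sigma_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
First let $t\le\bar s_n$. By Lemma \ref{split} and \eqref{input},
\[
\|Dz\|_{l,2}\prec\sigma_n(g+\lambda^C),\qquad\|z\|_{l,2}\prec\lambda^{3/2}\sigma_n(g+\lambda^C).
\]
Since $G$ exceeds every power of $\lambda$, we have $\sigma_n(g+\lambda^C)\lesssim a_nh$. This is \eqref{Wj} for $j=1$ and $p=2$.

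The law of each $W_j(t)$ is invariant under translations by $(2\pi/\lambda)\mathbb{Z}^3$. Sobolev's inequality on one period cell, for functions with values in $L^2(\PP)$, therefore gives
\[
\sup_x\EE|\nabla^lW_j(x)|^2\lesssim\lambda^{2l}\,\EE\|W_j\|_{l+2,2}^2 .
\]
By hypercontractivity, the bounds on $W_j$ for $p=2$ imply those for every $p$. Now \eqref{Wj} follows by induction on $j$. Use \eqref{bil} with $p$ arbitrarily large, the identity $\lambda A_n=\lambda^{-2\delta}$, the bound $\Theta^Cg(t,s)$ on the propagator, and the inequality $g(t,s)h(s)^j\le h(t)^j$ for $j\ge2$. After $\bar s_n$ we have $h=1$ and $\int\|\nabla V_n\|_{L^\infty}\lesssim\lambda^{-\delta}$. The propagator is then bounded in every norm $\tn{\cdot}_{l,p}$, and the induction continues.

The residual of $\bar u+W$ is $\prec\lambda^{l-2\delta M}h^{M+1}$ in $H^l$. With high probability, the factor $\mathcal E(t,s)$ in \eqref{energy} is at most $C(h(t)/h(s))^{C}$, with an exponent independent of $M$. This proves the bound on $w_n-W$.

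For \eqref{low}, integrate the equations for $W_j$ and $DW_j$ in time, and use the second inequality in \eqref{bil} and $\|\bar u\|_{L^2}\prec\lambda^{-1}$. For $j\ge2$ this gives
\[
\|W_j\|_{H^{-3}}\prec A_n^2,\qquad\|DW_j\|_{H^{-3}}\prec A_na_n=\lambda^{-\delta}\sigma_{n-1}.
\]
In the same way $\|D\zeta'\|_{H^{-3}}\prec b_na_n=\sigma_{n-1}$. During the conversion $\|D(W_1-Y)\|_{L^2}\prec\lambda^{-\delta}a_n$, so at its end $\|D(W_1-Y-\zeta')\|_{H^{-3}}\prec\lambda^{-\delta}\sigma_{n-1}$. Finally, the modes of $DY$ with $|k_1|>c_0\lambda$ are $\prec\lambda^{-3}a_n\le\lambda^{-\delta}\sigma_{n-1}$ in $H^{-3}$. The other modes are $\prec\sigma_nG^{1/2}$ by Lemma \ref{split}(c), and this is smaller than any power of $1/\lambda$. The bound on $\|W_1\|_{H^{-5}}$ now follows from \eqref{poin}, because $W_1$ is centered and $\sigma_{n-1}\le A_n^2$.
\end{proof}

Let $\tau_n\le T$ be the largest time up to which $u_n$ is smooth in space and $\|w_n\|_{C^1}\le1$. For each fixed $l$, Lemmas \ref{split} and \ref{own} show that, outside an event of probability $\lambda^{-2}$,
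\begin{equation}\label{ideal}
\begin{gathered}
\|w_n\|_{C^1}\le\lambda^{-\delta}\quad\text{on }[0,s_{n-1}\wedge T],\qquad\|w_n\|_{H^l}\le\lambda^C\sigma_ng\quad\text{on }[t_n,\tau_n],\\
\|w_n-z\|_{H^l}\le\lambda^C(\sigma_ng)^{3/2}\quad\text{on }[t_n,\bar s_n].
\end{gathered}
\end{equation}
For times after $\bar s_n$ we used \eqref{energy}, the bound $\int_{\bar s_n}^T\|\nabla\bar u\|_{L^\infty}\lesssim\log\lambda$, and $\sigma_nG=a_n\ge\lambda^{-C}$.

\medskip\noindent{\it Passage from one level to the next.}
We need a deterministic stability statement. In it, $u$ solves the Euler equations or \eqref{llns}, with or without noise, and $v$ is a smooth divergence-free field on an interval $[t',t_*]$. The difference $d=u-v$ satisfies $d=d_1-\int S\,\Pi B(d,d)$. Here $d_1$ solves the equation linearized about $v$, with the same initial value as $d$ and with the noise and the residual of $v$ as sources.

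\begin{lemma}\label{stab}
Fix $m_0\ge3$, $\epsilon>0$ and $2\le p<\infty$, with $p=2$ in the truncated model. There is an $m$ such that the following holds for each sufficiently small $c>0$. Let $\nu$ and $\Lambda$ be as in Lemma \ref{split}, let $1\le K\le N$, and suppose that for some $t''\in[t',t_*]$
\begin{equation}\label{back}
\sup_{[t',t'']}\|v-U\|_{C^{m+5}}\le N^{-c/2},\quad\sup_{[t',t_*]}\|v\|_{C^{m+5}}\le N^c,\quad\int_{t''}^{t_*}\|\nabla v\|_{L^\infty}\le\frac{2c}{\gamma}\log N .
\end{equation}
Then for $0\le l\le m$
\begin{equation}\label{prop}
\tn{S(t,s)w}_{l,p}\le N^{\epsilon/8}\big(\tn{w}_{l,p}+g(t,s)\|w\|_{H^{-5}}\big).
\end{equation}
Moreover, let $\fb(t)=\alpha_0+\alpha_1g(t,t')$, where $\alpha_0\ge0$, $\alpha_1\ge N^{-20}$, $\alpha_0^2\le N^{-\epsilon}\alpha_1$ and $K^{1+3/p}\fb(t_*)\le N^{-\epsilon}$. If $\tn{d_1}_{m,p}\le N^{\epsilon/4}\fb$ on $[t',t_*]$, then $u$ is smooth in space up to $t_*$, and $\tn{d}_{m_0,p}\le2N^{\epsilon/4}\fb$.
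\end{lemma}

\begin{proof}
Before $t''$, Lemma \ref{split}, applied with two more derivatives, gives \eqref{prop} with the constant $N^{o(1)}$. (We enlarge the order of the norms in \eqref{back} accordingly, and then rename $m$.) After $t''$, the $L^p$ energy estimate for \eqref{lin} and induction on $l$ bound the propagator on $W^{l,p}$ by
\[
C\big(1+\sup\|v\|_{C^{l+1}}\big)^l\exp\Big(C\int\|\nabla v\|_{L^\infty}\Big)\le N^{C(m,p)c}.
\]
This proves \eqref{prop} when $c$ is small in terms of $m$, $p$ and $\epsilon$.

Define $d_j=-\sum_{0<i<j}\int S\,\Pi B(d_i,d_{j-i})$. The conditions on $\fb$ give, for $s\le t$,
\[
K^{1+3/p}\fb(s)^2+g(t,s)\fb(s)^2\lesssim N^{-\epsilon}\fb(t).
\]
By \eqref{bil}, \eqref{prop} and induction, $\tn{d_j}_{m-3j,p}\lesssim N^{-(j-1)\epsilon/2}N^{\epsilon/4}\fb$. So $v+\sum_{j\le M}d_j$ has a residual $O(N^{C-M\epsilon/2})$ in $H^{m_0+2}$. The time integral of the supremum of its gradient is $O(\log N)$. Thus \eqref{energy} loses only a factor $N^C$, and both constants $C$ are independent of $M$. Choose $M$ large, then $m\ge m_0+3M+6$, and then $c$.
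\end{proof}

The next lemma is the core of the proof. It applies to a flow $\tilde u$ in three cases.
\begin{itemize}
\item[(E)] $\tilde u=u_{n+1}$, and the input at level $n$ is obtained from that at level $n+1$ by Lemma \ref{gauss}. Put $\tilde w=w_{n+1}$.
\item[(F)] $\tilde u=u^\nu$ solves the full model, $\kappa>\varrho\alpha$, $\nu^\kappa=N^{-\varrho+o(1)}$, and the input at level $n$ is the thermal noise. Put $\tilde w=u^\nu-\pi_\Lambda\bar u$.
\item[(T)] The same as (F), for the truncated model with $\kappa>5\alpha$.
\end{itemize}

\begin{lemma}\label{step}
There is $c>0$, depending only on $\varrho$ in case (E), with the following property. Outside an event of probability $\lambda_n^{-1}$, the bounds \eqref{ideal} hold, $\tilde u$ is smooth in space up to $\tau_n$, and
\[
\sup_{t\le\tau_n}\|\tilde w-w_n\|_{C^1}\le N^{-c}.
\]
\end{lemma}

\begin{proof}
Here $\mathsf N=N$, so powers of $\lambda$ are absorbed by $\prec$. Write $\sigma=\sigma_n=N^{-\varrho}$.

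In cases (F) and (T) we have $\Lambda=N^{\varrho\alpha/\kappa+o(1)}$ with $\varrho\alpha/\kappa<1$. Thus $\pi_\Lambda$ removes all levels above $n$ from the force and keeps all the others. Let $U^\nu$ solve $\partial_tU^\nu=\nu\Delta U^\nu+\partial_tU$ with zero data. It is a multiple of $\sin(\lambda x_3)\ve_1$, and $U^\nu-U\prec\nu$ in every $C^l$. In case (E) put $\nu=0$ and $U^\nu=U$.

In cases (E) and (F) choose
\[
K=N,\quad p\ge3/\delta,\quad A=A_{n+1},\quad a=a_{n+1},\quad\delta_0=\delta .
\]
In case (T) choose $\delta_0>0$ with $\sigma\Lambda^5\le N^{-2\delta_0}$, which is possible because $\kappa>5\alpha$, and put
\[
K=\Lambda,\quad p=2,\quad A=\Lambda^{-5/2}N^{-\delta_0},\quad a=\Lambda\sigma .
\]
In all three cases
\begin{equation}\label{par}
K^{1+3/p}A\le N^{-\delta_0},\qquad Aa\le N^{-\delta_0}\sigma,\qquad\sigma\le A^2,\qquad\sigma\le a .
\end{equation}
In cases (F) and (T) also $\sigma\Lambda^{5/2}\le A$ and $\sigma\Lambda\le a$. Define $t'$ by $\sigma g(t')=A$. Since $N<\sigma^{-1/2}\le A/\sigma$ and $\sigma G=N^{-o(1)}$, we have $t_n<t'<\bar s_n$.

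\smallskip
{\it Step 1: the expansion up to time $t'$.}
Let $S=S^\sharp+S^\flat$ be the propagator about $U^\nu$, split as in Lemma \ref{split}. The number of derivatives is as large as the later steps require. In case (E) start at $s_n$ and let $v_1=S(t,s_n)W$, where $W$ is given by Lemma \ref{own} at level $n+1$. In the other cases start at time zero and let $v_1=\int_0^tS(t,s)\dd\eta(s)$. For $j\ge2$ put
\[
v_j=\int S(t,s)F_j(s)\dd s,\qquad F_j=-\sum_{0<i<j}\Pi B(v_i,v_{j-i}).
\]
Write $v_j=v_j^\sharp+v_j^\flat$ according to the splitting of $S$.

The forcing and the law of the data are invariant under horizontal translations by $2\pi\lambda^{-2}\mathbb{Z}^2$. In case (E) this is because the wavevectors of $V_{n+1}$ lie in $\lambda^2\mathbb{Z}^3$. Hence $\EE W$ and $\EE F_j$ contain only modes with $k_h\in\lambda^2\mathbb{Z}^2$. By Lemma \ref{split}(a),
\begin{equation}\label{mean}
\EE v_j^\flat=0\qquad\text{for all }j .
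\end{equation}
We claim that for $t\le t'$ and all fixed $j,l$,
\begin{equation}\label{vj}
\begin{aligned}
\tn{v_j^\sharp}_{l,p}&\prec N^{-(j-1)\delta_0}A,&\tn{Dv_j^\sharp}_{l,2}&\prec N^{-(j-1)\delta_0}(a+\sigma g),\\
\|v_j^\sharp\|_{H^{-5}}&\prec A^2,&\|v_j^\flat\|_{H^l}+\|Dv_j^\flat\|_{H^l}&\prec N^{-(j-1)\delta_0}\sigma g .
\end{aligned}
\end{equation}

Consider $j=1$. In case (E) the claim follows from Lemmas \ref{split} and \ref{own}, with \eqref{poin} and \eqref{mean} for $v_1^\flat$. In the other cases use
\[
\tn{\eta(1)}_{l,p}\prec\sigma\Lambda^{5/2},\quad\|\eta(1)\|_{H^{-5}}\prec\sigma,\quad\tn{D\eta(1)}_{l,2}\prec\sigma\Lambda,\quad\|D\eta(1)\|_{H^{-3}}\prec\sigma ,
\]
together with the following inequality, valid for deterministic operators $\mathcal T(s)$ and $p\ge2$:
\begin{equation}\label{type}
\EE\Big\|\int\mathcal T(s)\dd\eta(s)\Big\|_{L^p}^2\lesssim\int\EE\|\mathcal T(s)\eta(1)\|_{L^p}^2\dd s .
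\end{equation}
This inequality follows from the It\^o isometry at each point and Minkowski's inequality.

Suppose \eqref{vj} holds below $j$. Since $\sigma g\le A$, the sums $v_i=v_i^\sharp+v_i^\flat$ obey the bounds in the first line of \eqref{vj}. The three bounds on $v_j^\sharp$ then follow from \eqref{bil} and \eqref{par}. The essential estimate is
\[
\|DF_j(s)\|_{H^{-3}}\prec N^{-(j-2)\delta_0}A\,(a+\sigma g(s))\lesssim N^{-(j-1)\delta_0}\sigma g(s).
\]
It gives the bound on $Dv_j^\flat$ by Lemma \ref{split}. The bound on $v_j^\flat$ follows from \eqref{poin} and \eqref{mean}. This proves \eqref{vj}.

Let $v^\sharp$ and $v^\flat$ be the sums over $j\le M$. The residual of $U^\nu+v^\sharp+v^\flat$ is $\prec N^{l-M\delta_0}$ in $H^l$, and \eqref{energy} loses a power of $N$ independent of $M$. In case (E) the initial error is an arbitrarily high power of $1/N$, by Lemma \ref{own}. So for large $M$, with high probability,
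\begin{equation}\label{dec}
\tilde u=U^\nu+v^\sharp+v^\flat+\rho,\qquad\|\rho\|_{H^l}\le N^{-100},\qquad t\le t'.
\end{equation}
Together with \eqref{ideal} at level $n$, and at level $n+1$ in case (E), this proves the lemma for $t\le t'$.

\smallskip
{\it Step 2: identification of the amplified part.}
We show that, for some $\delta_1>0$ independent of $l$,
\begin{equation}\label{ident}
\|v^\flat(t')-z(t')\|_{H^l}\prec N^{-\delta_1}A .
\end{equation}
The terms with $j\ge2$ are covered by \eqref{vj}.

In case (E), $S^\flat(W-\zeta')$ is centered, so it is $\prec N^{-\delta}\sigma g$ by \eqref{low} and \eqref{poin}. Next, $S^\flat(\zeta'-\zeta_n)$ is negligible by Lemma \ref{split}(a). Lastly $z-S^\flat\zeta_n=S^\sharp\zeta_n\prec\sigma\le A^2$.

In the other cases, the modes of the noise with $|k|>\lambda^2$ are negligible in $v_1^\flat$ by Lemma \ref{split}(a). On the remaining modes $S^\sharp$ contributes $\prec\sigma$. The noise after $t_n$ contributes $\prec\sigma g/N$. Replacing $S$ by $S^0$ changes the result by a negative power of $N$ times $\sigma g$, by Lemma \ref{split}(b). This proves \eqref{ident}.

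We decrease $\delta_1$ so that $\delta_1\le\delta_0/2$ and, in cases (F) and (T), $\nu+\Lambda^{-1}\le N^{-2\delta_1}$.

\smallskip
{\it Step 3: the smooth part after time $t'$.}
Work on the event where the estimates obtained so far hold. It depends only on the noise up to $t'$, and so does $\tau_n$. Let $y$ solve the same equation as $\tilde u$, but without noise, with $y(t')=U^\nu(t')+\Le v^\flat(t')$. We compare it with
\[
v=\Pi(u_n+U^\nu-U).
\]
By \eqref{ident} and \eqref{ideal}, $(y-v)(t')\prec N^{-\delta_1}A$ in every $H^l$.

With $e=U^\nu-U$, the residual of $u_n+e$ in the full model is
\[
B(e,u_n)+B(u_n,e)-\nu\Delta(u_n-U).
\]
Since $B(e,U)=B(U,e)=0$, this is $\prec\nu\sigma g$ on $[t',\tau_n]$ by \eqref{ideal}. Here we use that $\sigma g=N^{-o(1)}$ after $\bar s_n$. Truncation adds an error $\prec\Lambda^{-1}\sigma g$.

For small $c>0$ define $t''$ by $\sigma g(t'')=N^{-c}$. Then $\int_{t''}^{\bar s_n}\Gamma\le\gamma^{-1}c\log N$, and $v$ satisfies \eqref{back} with $t_*=\tau_n$. Apply Lemma \ref{stab} with the wavenumber $1$ in place of $K$, the exponent $2$ in place of $p$, and
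\[
\epsilon=\delta_1,\qquad\alpha_0=0,\qquad\alpha_1=N^{-\delta_1}A,\qquad\fb=N^{-\delta_1}\sigma g .
\]
Its hypothesis on $d_1$ follows from \eqref{prop} and $g(t,s)\fb(s)=\fb(t)$. For any prescribed $m_0$ and all small $c$ we obtain
\begin{equation}\label{ysmooth}
\|y-v\|_{H^{m_0}}\lesssim N^{-3\delta_1/4}\sigma g\qquad\text{on }[t',\tau_n].
\end{equation}
In particular $y$ also satisfies \eqref{back}, with as many derivatives as Step 4 requires.

\smallskip
{\it Step 4: the rough part after time $t'$.}
Apply Lemma \ref{stab} to $d=\tilde u-y$, with the original $K$ and $p$ and with
\[
m_0=3,\qquad\epsilon=\delta_0/3,\qquad\alpha_0=A,\qquad\alpha_1=N^{\delta_0/2}A^2 .
\]
Since $g(\tau_n,t')\le1/A$, we have $\fb\le2N^{\delta_0/2}A$, and the conditions on $\fb$ follow from \eqref{par}.

By \eqref{dec}, $d(t')=\Le v^\sharp(t')+\rho(t')$. This is $\prec A$ in $\tn{\cdot}_{m,p}$ and $\prec A^2$ in $H^{-5}$, by \eqref{vj}. The noise after $t'$ is independent of $y$. Conditionally on the past, \eqref{type} and \eqref{prop} show that its contribution to $d_1$ is $\prec N^{\epsilon/8}(A+\sigma g(t,t'))$. As $\sigma\le A^2$, the hypothesis on $d_1$ holds with high probability. Therefore
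\[
\|\tilde u-y\|_{C^1}\lesssim K^{1+3/p}N^{\epsilon/4}\fb\lesssim N^{-3\epsilon/4}\qquad\text{on }[t',\tau_n].
\]
With \eqref{ysmooth} and the smallness of $v-u_n$, this proves the lemma.

The order of the choices is as follows. Step 4 fixes the number $m_0$ used in Step 3. Step 3 then fixes the number of derivatives and the order $M$ in Step 1 and in Lemma \ref{own}. The constant $c$ is chosen last.
\end{proof}

\medskip\noindent{\it The limit.}
Write $\zeta_n^J$ for the inputs generated from the top level $J$. For $n<J$ each is a Gaussian vector in a fixed finite-dimensional space, with covariance bounded in $J$ by \eqref{sizes}. Take a diagonal subsequence $J_j$ along which they converge jointly in law for $\vartheta=1$, and relabel $\varepsilon_{J_j}$ as $\varepsilon_j$. The same subsequence serves for every $\vartheta$, and the limit $(\zeta_n)_{n\ge n_0}$ is multiplied by $\vartheta$. For $\vartheta>0$, each $\zeta_n$ is an input that satisfies \eqref{sizes}, and $\zeta_n$ is obtained from $\zeta_{n+1}$ as in Lemma \ref{gauss}.

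Choose $n_0$ so large that the preceding lemmas hold in case (E) for all $n\ge n_0$, and that
\[
\sum_{n\ge n_0}\lambda_n^{-1}\le\epsilon_0,\qquad\lambda_{n_0}^{-\delta}+\sum_{n>n_0}\lambda_n^{-c}\le\tfrac14 .
\]
By the Borel-Cantelli lemma there is almost surely a least $\ell\ge n_0$ such that the conclusion of Lemma \ref{step}, case (E), holds for the limit family at every level $n\ge\ell$. We have $\PP(\ell=n_0)\ge1-\epsilon_0$. Put $\tau=\bar s_\ell$.

On $[0,\tau]$ we have $\|w_\ell\|_{C^1}\le\lambda_\ell^{-\delta}$. By induction on $n\ge\ell$ we get $\|w_n\|_{C^1}\le1/4$ there, hence $\tau_n\ge\tau$, and
\begin{equation}\label{tele}
\sup_{t\le\tau}\|w_{n+1}-w_n\|_{C^1}\le\lambda_{n+1}^{-c}.
\end{equation}
So $w_n$ converges uniformly in $C^1$ to some $w$, and we define $u=\bar u+w$. For $\vartheta=0$ put $u=\bar u$, $\ell=n_0$ and $\tau=T$.

By Skorokhod's theorem and the transfer theorem \cite{Ka}, we can realize the noises and the limit family on one probability space so that $\zeta_n^J\to\zeta_n$ almost surely for every $n$. Fix $n$. On $\{\ell\le n\}$, estimate \eqref{energy} shows that the corresponding Euler solutions satisfy $w_n^J\to w_n$ in $C^1$, uniformly on $[0,\tau]$.

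Apply Lemma \ref{step} to the $J$-th family, in case (E) at the levels $n,\dots,J-1$ and in case (F) or (T) at level $J$. The latter is allowed because $\nu_j^\kappa=\lambda_{J+1}^{-\varrho+o(1)}$. The same induction as above gives
\[
\limsup_{j\to\infty}\PP\Big(\sup_{t\le\tau}\|u^{\nu_j}-\pi_\Lambda\bar u-w\|_{C^1}>3\sum_{i>n}\lambda_i^{-c}\Big)\le\PP(\ell>n)+\sum_{i\ge n}\lambda_i^{-1},
\]
where the event on the left includes the failure of $u^{\nu_j}$ to exist up to $\tau$. Let $n\to\infty$. Since $\pi_\Lambda\bar u\to\bar u$ in $C^0([0,T],C^\beta)$ for $\beta<1$, part (ii) follows.

\subsection{Proof of (iii)}

Fix $t_0>0$. For large $n$, the field $u_n$ is a smooth Euler solution on $[t_0,\tau]$, and $u_n\to u$ in $C^0([t_0,\tau],C^1)$. The pressures solve $-\Delta p_n=\operatorname{tr}(\nabla u_n)^2$, so $\nabla p_n$ converges uniformly, and hence so does $\partial_tu_n$. Thus $u$ is a $C^1$ solution for $t>0$, and multiplying the equation by $u$ gives the local energy equality.

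Since $w_n=0$ before $t_n$, \eqref{tele} shows that $\|w(t)\|_{C^1}\to0$ as $t\to0$. The field $\bar u$ is continuous in $C^\beta$ and vanishes at $t=0$. This proves (iii).

\subsection{Proof of (iv)}

Let $\vartheta>0$. On $\{\ell\le n\}$ define the observable
\[
X_n=\hat u_3(\bar s_n,k^1),
\]
where $k^1$ is the wavevector of the converter $V_n$, and put $X_n=0$ otherwise. The field $\bar u$ vanishes at time $\bar s_n$. By \eqref{tele} and Lemma \ref{own}, with probability tending to one, $X_n$ differs from the same Fourier coefficient of $W=\sum_{j\le M}W_j$ by at most $\lambda_n^{-100}$.

The law of $W_j(\bar s_n)$ is invariant under all horizontal translations, and $k_h^1\ne0$. So this coefficient of $W_j$ has mean zero. By the Poincar\'e inequality and \eqref{Wj}, it is $\prec\lambda_n^{-2\delta}a_n$ for $j\ge2$.

For $j=1$ the coefficient is the complex Gaussian variable $\hat Y_3(k^1)$. Its standard deviation is $\vartheta\varsigma_n$, where $\varsigma_n$ does not depend on $\vartheta$. By Lemma \ref{gauss} and \eqref{sizes}, $\varsigma_n\ge a_n\lambda_n^{-o(1)}$. It follows that
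\[
X_n/\varsigma_n\longrightarrow\vartheta\,\mathcal N\quad\text{in law as }n\to\infty,
\]
where $\mathcal N$ is a standard complex Gaussian variable.

For any $t>0$ and all large $n$, the variable $X_n$ is a function of the restriction of $u$ to $[0,t\wedge\tau]$. If the law of that restriction had an atom of mass $m>0$, each such $X_n$ would take one value with probability at least $m$. This contradicts the Gaussian limit. The limit also determines $\vartheta$, so different values of $\vartheta$ give different laws. For $\vartheta=0$ we have $u=\bar u$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
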